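\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\renewcommand{\O}{\mathscr O}
\newcommand{\tO}{\widetilde{\mathscr O}}
\newcommand{\V}{\mathscr V}
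\newcommand{\tV}{\widetilde{\mathscr V}}
\newcommand{\sH}{\mathscr H}
\newcommand{\fram}{\mathfrak m}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\fg}{\pi_1^{\textnormal{\'et}}}

\begin{document}
\title[Fundamental groups of links of $F$-regular singularities]{Fundamental groups of links of $F$-regular singularities via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-archimedean link of a strongly $F$-regular singularity has finite fundamental group, without passing to a profinite completion. Precisely, a connected covering space of the link, or of the complement of a subset of codimension $\geq 2$, is finite and algebraic as soon as each divisorial wild inertia group acts on it through a finite quotient. Its degree is then at most the reciprocal of the $F$-signature. This extends the theorem of Carvajal-Rojas, Schwede and Tucker in the way that Braun's theorem extends that of Xu in characteristic zero. It follows that exceptional fibers have finite pro-\'etale fundamental groups, and that dual complexes are simply connected. Finally, we show that the condition on wild inertia can never be dropped, even for a regular ring.
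\end{abstract}

\maketitle

\section{Introduction}

The link of a complex KLT singularity has finite fundamental group. This answers a question of Koll\'ar \cite[Question 26]{Kol11}, and it was proved in two steps: Xu \cite{Xu14} bounded the finite covers, and Braun \cite{Bra21} ruled out the infinite ones. In characteristic $p>0$, the first step is due to Carvajal-Rojas, Schwede and Tucker \cite{CST18}. Let $R$ be a strictly Henselian strongly $F$-regular ring with $F$-signature $s(R)$, and let $U \subseteq \Spec R$ be an open set whose complement has codimension $\geq 2$. They showed that $\fg(U)$ has order at most $1/s(R)$. Their theorem has since been extended to non-local schemes \cite{BCGST19}, to mixed characteristic \cite{CLMST}, and to torsors under finite group schemes \cite{CR22,Via26,QT26}. All of these results concern finite covers. In this paper we carry out the second step.

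The normal scheme $U$ has no infinite connected coverings, so we first need a space that plays the role of the link. We take the adic space
\[
L = \Spa(\widehat R,\widehat R) \setminus V(\fram),
\]
whose Berkovich quotient is the usual space of normalized semivaluations centered at $\fram$. Let $L_U \subseteq L$ be the preimage of $U$. Following de Jong \cite{dJ95}, a \emph{covering} of $L_U$ is a map which, locally on the Berkovich quotient, is a disjoint union of finite \'etale maps. We call it \emph{potentially tame} if, for each divisorial valuation centered at $\fram$, the wild inertia group acts on the fiber through a finite quotient. Finite \'etale covers, topological covering spaces, tame coverings, and the tempered coverings of Andr\'e \cite{And03} all have this property. We write $\pi_1(L_U)$ for the automorphism group of a geometric fiber functor on the potentially tame coverings.

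\begin{theoremA}[Theorem \ref{thm.main}]
Let $(R,\fram,k)$ be an $F$-finite, strongly $F$-regular, strictly Henselian local domain of dimension $d \geq 2$. Let $U$ be the complement of a nonempty closed set $Z \subseteq \Spec R$ of codimension $\geq 2$. For a connected covering $Y \to L_U$, the following are equivalent.
\begin{enumerate}
\item $Y$ is potentially tame.
\item $Y$ has finite degree.
\item $Y$ is the pullback of a finite \'etale cover of $U \times_R \widehat R$.
\end{enumerate}
Consequently $\pi_1(L_U)$ is a finite group, whose order is prime to $p$ and at most $1/s(R)$.
\end{theoremA}

The numerical bound is imported from \cite{CST18}. What is new is that there are no further coverings to count. As over $\mathbb C$, this cannot be read off from the profinite completion. Indeed, every finitely presented group is the fundamental group of the dual complex of a normal singularity \cite{KK14}, also in large characteristic by reduction modulo $p$, and there are infinite finitely presented groups without nontrivial finite quotients. Theorem A implies that the tempered fundamental group of $L_U$ is finite, and that every $\bQ_\ell$-local system on $L_U$ with $\ell \neq p$ has finite monodromy (Corollary \ref{cor.localsystems}).

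Over $\mathbb C$, infinite covers are studied through $L^2$-sections and their Poincar\'e series, see \cite{Kol95,Tak03,Bra21}. Our main technical tool is a substitute for these, which needs only a Frobenius splitting.

\begin{theoremB}[Theorem \ref{thm.poincare}]
In the setting of Theorem A, weaken strong $F$-regularity to the assumption that $R$ is normal and $F$-split. Then every nonempty potentially tame covering of $L_U$ carries an analytic function which vanishes at infinity and whose sum along the fibers is a nonzero element of $\widehat R$.
\end{theoremB}

We first construct such functions on the perfection of the covering, and then bring them down with the splitting. If $R$ is strongly $F$-regular, a further $p^{-e}$-linear map produces a function whose sum along the fibers is $1$. We show that the locus where this function has absolute value $1$ is open, closed, and finite over $L_U$. No resolution of singularities is used.

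Theorem A has consequences that can be stated without analytic geometry.

\begin{theoremC}[Corollaries \ref{cor.proetale} and \ref{cor.dualcomplex}]
Let $R$ be as in Theorem A, and let $E$ be the closed fiber of a proper birational map $X' \to \Spec R$ with $X'$ normal. Then the pro-\'etale fundamental group of $E$ is finite, of order prime to $p$ and at most $1/s(R)$. Moreover, if the fiber of a projective resolution over a strongly $F$-regular closed point of a variety over $k=\overline k$ is a simple normal crossing divisor, then its dual complex is simply connected.
\end{theoremC}

For complex KLT singularities, the last assertion follows from a theorem of Takayama \cite{Tak03}; see also \cite{dFKX17}.

One would like to remove the tameness condition from Theorem A, and so prove that de Jong's full fundamental group of the link is finite. We show that this fails for every $R$.

\begin{theoremD}[Theorem \ref{thm.wild}]
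For all $R$ and $U$ as in Theorem A, including regular $R$, the space $L_U$ has a connected covering of infinite degree.
\end{theoremD}

\section{Preliminaries}

Recall that an $F$-finite domain $R$ is \emph{strongly $F$-regular} if for each $0 \neq r \in R$ there are a power $q$ of $p$ and an $R$-linear map $\psi : R^{1/q} \to R$ with $\psi(r^{1/q})=1$. Such a ring is normal, Cohen--Macaulay and $F$-split. For $F$-finite local rings, completion preserves these properties and the $F$-signature. We may therefore work in the following setting.

\begin{convention}
From now on, $(R,\fram,k)$ is a \emph{complete} $F$-finite normal local domain of characteristic $p>0$ and dimension $d \geq 2$, with $k$ separably closed. The closed set $Z \ni \fram$ has codimension $\geq 2$, and $U = \Spec R \setminus Z$. We fix a coefficient field and a system of parameters $x_1,\dots,x_d$ such that $x_1$ and $x_2$ vanish on $Z$. We put $P = k[[x_1,\dots,x_d]] \subseteq R$ and $c = x_1$. The letter $q$ denotes a power of $p$.
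\end{convention}

\begin{theorem}[{\cite[Theorems 3.1 and 5.1]{CST18}}]\label{thm.CST}
If $R$ is strongly $F$-regular, then $\fg(U)$ is finite, of order prime to $p$ and at most $1/s(R)$. Also, strong $F$-regularity ascends along finite local extensions of normal domains that are \'etale in codimension one.
\end{theorem}

\subsection{The link}\label{subsec.link}

We use \cite{BGR84,Hub96} for rigid and adic spaces. By an \emph{affinoid} we mean a rational subset
\[
W = \{\, |f_1|,\dots,|f_r| \leq |\varpi| \neq 0 \,\} \subseteq L,
\]
where $\varpi \in \fram$ and the ideal $(\varpi,f_1,\dots,f_r)$ contains a power of $\fram$. Affinoids form a basis of $L$, and a rational subset of an affinoid is an affinoid. Let $R'$ be the normalization of $R[f_1/\varpi,\dots,f_r/\varpi]$. Then $A=\O(W)$ is obtained by completing $R'$ along $\varpi$ and inverting $\varpi$. Since $R'$ is $F$-finite, hence excellent, we have the following standard facts.

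\begin{enumerate}
\item[(a)] The map $R \to A$ is regular, $A$ is a normal affinoid algebra over $k((\varpi))$, and $A^{1/q} = R^{1/q} \otimes_R A$.
\item[(b)] Normalize the rank one points of $W$ by $|\varpi|=1/2$. They form the compact Berkovich spectrum of $A$, and we write $\|\cdot\|_W$ for the supremum norm. This norm is attained on the finite set $\partial W$ of valuations attached to the minimal primes of $\varpi R'$. These are divisorial valuations of $R$ centered at $\fram$, or \emph{divisorial points} for short.
\item[(c)] The completed residue field $\sH(w)$ of a divisorial point is discretely valued, and $\sH(w)^{1/q} = R^{1/q} \otimes_R \sH(w)$.
\end{enumerate}
When working inside $W$, we keep the same $\varpi$ for all of its rational subsets. The topologies do not depend on this choice, nor do conditions such as $|f| \leq 1$.

Let $\tO(W)$ be the completion of $\bigcup_q A^{1/q}$ for the supremum norm. Then $\tO$ is the structure sheaf of a perfectoid space, the \emph{perfection} of $L$. It has the same points and the same \'etale site as $L$; see \cite[Sections 3.1 and 8.2]{KL15}.

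An open subset of $L$ is \emph{wide} if it is stable under specialization. Equivalently, it is the preimage of an open subset of the Berkovich quotient. Every point is a specialization of a unique rank one point. Thus a wide open set contains an affinoid as soon as it contains its rank one points.

\begin{lemma}\label{lem.hartogs}
If $N$ is a finite reflexive $R$-module, then $H^0(L_U, N \otimes_R \O) = N$. In particular, $\O(L_U)=R$ and $L_U$ is connected.
\end{lemma}
\begin{proof}
By flatness, $x_1$ is a nonzerodivisor on $N \otimes_R \O$, so a section that vanishes away from $V(x_1)$ is zero. Hence we may assume that $Z = V(x_1,x_2)$. Pushing forward to the link of $P$, we may assume that $R=P$. Since $N$ is the kernel of a map of finite free $P$-modules, we may also assume that $N=P$.

A function on $L_U$ has a unique Laurent expansion $\sum a_\nu x^\nu$, with $a_\nu \in k$, on the affinoid $\{|x_1|=\dots=|x_d|\}$. For $i=1,2$, the set $\{x_i \neq 0\}$ is an open polydisc over $k((x_i))$. So the expansion determines the function there, and it involves only exponents with $\nu_j \geq 0$ for $j \neq i$. Using both values of $i$, we see that the expansion lies in $P$.
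\end{proof}

\subsection{Coverings and functions vanishing at infinity}

\begin{definition}
A map of adic spaces $\pi : Y \to L_U$ \emph{decomposes} over an open set $W$ if $\pi^{-1}(W) = \coprod_\alpha W_\alpha$ with each $W_\alpha \to W$ finite \'etale. It is a \emph{covering} if $L_U$ is a union of wide open sets over which it decomposes. A covering is \emph{potentially tame} if, for each divisorial point $w$, an open subgroup of the wild inertia group of $\sH(w)$ acts trivially on the geometric fiber over $w$.
\end{definition}

Connected components of coverings are coverings. A nonempty covering is surjective because $L_U$ is connected, and a covering of finite degree is finite \'etale.

\begin{definition}
Let $\pi$ be a covering. We let $\V \subseteq \pi_*\O_Y$ and $\tV \subseteq \pi_*\tO_Y$ be the subsheaves of functions that \emph{vanish at infinity}. Over an affinoid $W$, these are the functions $f$ such that, for each $\varepsilon>0$, we have $|f|<\varepsilon$ at all rank one points outside some quasi-compact subset of $\pi^{-1}(W)$.
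\end{definition}

If $\pi$ decomposes over the affinoid $W$, then $\V(W)$ consists of the families $f_\alpha \in \O(W_\alpha)$ with $\|f_\alpha\| \to 0$, and likewise for $\tV$. In this case (b), applied to the coefficients of characteristic polynomials, gives the maximum principle
\begin{equation}\label{eq.max}
\|f\|_W = \sup\{\, |f(y)| : y \in \pi^{-1}(\partial W) \,\} \qquad \text{for } f \in \tV(W).
\end{equation}
Every affinoid $W \subseteq L_U$ is a finite union of affinoids over which $\pi$ decomposes. Hence $\V(W)$ and $\tV(W)$ are Banach spaces over $k((\varpi))$ for the supremum norm. Frobenius is bijective on $\tV(W)$.

Let $g \in \V(L_U)$. Over an affinoid where $\pi$ decomposes, the product $\prod_\alpha \Nm_{W_\alpha/W}(1-Tg)$ converges coefficientwise. These local products glue, so by Lemma \ref{lem.hartogs} we obtain a series
\begin{equation}\label{eq.det}
\det(1-Tg) = 1 + a_1T + a_2T^2 + \cdots \in R[[T]].
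\end{equation}
Its value at a rank one point is $\prod_y (1-Tg(y))$, where $y$ runs over the geometric fiber. Similarly, the traces of the $W_\alpha$ add up to a continuous $\O$-linear map $\Tr : \V \to \O$, and $\Tr(g) = -a_1$.

\subsection{Extending $p^{-e}$-linear maps}

Suppose that $B$ is finite \'etale over $\O(W)$, or over $\sH(w)$ for a divisorial point $w$. Then $B^{1/q} = R^{1/q} \otimes_R B$, by (a) and (c). Thus any $R$-linear map $\psi : R^{1/q} \to R$ extends to a $B$-linear map $\psi : B^{1/q} \to B$. These extensions are functorial in $B$ and commute with traces, as in \cite{ST14}. The next lemma is the only place where tameness enters.

\begin{lemma}\label{lem.bounded}
Let $\pi$ be a potentially tame covering.
\begin{enumerate}
\item Let $\psi : R^{1/q} \to R$ be $R$-linear and let $g$ be a section of $\V$. Then $\psi(g^{1/q})$ is a section of $\V$, and $\Tr \psi(g^{1/q}) = \psi\bigl((\Tr g)^{1/q}\bigr)$.
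\item If $R$ is $F$-split, there is a continuous $\O$-linear map of sheaves $\Phi : \tV \to \V$ which is the identity on $\V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ decompose over an affinoid $W$, and put $B_\alpha = \O(W_\alpha)$. For (1), it suffices to find $C \geq 1$, independent of $\alpha$, such that
\begin{equation}\label{eq.bounded}
\|\psi(h)\| \leq C\|h\| \qquad \text{for all } h \in B_\alpha^{1/q}.
\end{equation}
By \eqref{eq.max}, it is enough to fix $w \in \partial W$ and to bound $\psi$ on the fields $\sH(y)^{1/q}$, uniformly in $y \in \pi^{-1}(w)$.

By hypothesis, there is a finite Galois extension $F/\sH(w)$ such that each compositum $F'=F \cdot \sH(y)$ is tamely ramified over $F$. Let $C$ bound $\psi$ on the finite dimensional $F$-vector space $F^{1/q}$. Let $t$ be a uniformizer of $F'$, let $e$ be the ramification index of $F'/F$, and let the elements $\theta_a$ lift a basis of the residue field extension. The products $\theta_a t^b$ with $0 \leq b < e$ form a basis $\{v_i\}$ of $F'/F$. The residue field extension is separable and $p \nmid e$, so $\{v_i^q\}$ is an orthogonal basis of $F'/F$. Write $h \in F'^{1/q}$ as $\sum h_iv_i$ with $h_i \in F^{1/q}$. Taking $q$-th powers shows that $|h| = \max |h_i||v_i|$. Hence
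\[
|\psi(h)| = \Bigl|\sum \psi(h_i)v_i\Bigr| \leq C|h|,
\]
which proves \eqref{eq.bounded}.

For (2), let $\psi : R^{1/p} \to R$ be a splitting. The map $h \mapsto \psi(h^q)^{1/q}$ is a retraction $B_\alpha^{1/pq} \to B_\alpha^{1/q}$ of norm at most $C^{1/q}$. Composing these maps gives a $B_\alpha$-linear retraction $\bigcup_q B_\alpha^{1/q} \to B_\alpha$ of norm at most $C^{1+1/p+\cdots} \leq C^2$. By continuity we get a map $\tV(W) \to \V(W)$, and these maps are compatible with restriction.
\end{proof}

\section{Poincar\'e series on coverings of the link}

Fix a covering $\pi : Y \to L_U$. It is not assumed to be potentially tame until Theorem \ref{thm.poincare}. For a Banach space $M$, we write $M\langle T\rangle$ for the space of power series whose coefficients lie in $M$ and tend to $0$. By the open mapping theorem, this operation preserves short exact sequences of Banach spaces. The same holds for the space $c_0(I,M)$ of families indexed by a set $I$ and tending to $0$.

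We begin with a version of Kiehl's theorem \cite{Kie67} for $\tV$. Kiehl's argument needs finitely many generators. We replace it by a form of Schwarz's alternating method, which is available because wide open sets overlap in annuli of positive width.

\begin{proposition}\label{prop.kiehl}
Let $W \subseteq L_U$ be an affinoid, let $u \in \O(W)$, and put $W^+=\{|u| \leq 1\}$ and $W^-=\{|u| \geq 1\}$. Then the following sequences are exact:
\begin{gather*}
0 \to \tV(W)\langle T\rangle \xrightarrow{\ T-u\ } \tV(W)\langle T\rangle \xrightarrow{\ T \mapsto u\ } \tV(W^+) \to 0,\\
0 \to \tV(W)\langle T\rangle \xrightarrow{\ 1-uT\ } \tV(W)\langle T\rangle \xrightarrow{\ T \mapsto u^{-1}\ } \tV(W^-) \to 0.
\end{gather*}
\end{proposition}
\begin{proof}
Call an affinoid \emph{good} if the statement holds for all of its rational subsets and all functions on them.

\emph{Step 1. If $\pi$ decomposes over $W$, then $W$ is good.}
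The sequences are exact with $\tO$ in place of $\tV$. Indeed, the Gauss norm over each rank one point is multiplicative, so multiplication by $T-u$ or by $1-uT$ does not decrease norms. These maps are therefore injective with closed image, and their cokernels are the rational localizations $\tO(W^\pm)$.

Let $\sum_{i \in I_\alpha} s_i \otimes t_i$ be the diagonal idempotent of the finite \'etale $\tO(W)$-algebra $\tO(W_\alpha)$. Then $h = \sum_{i \in I_\alpha} s_i \Tr(t_ih)$ for all $h \in \tO(W_\alpha)$. An idempotent equals its own $q$-th root, so we may replace $s_i,t_i$ by their $q$-th roots and assume that $\|s_i\|,\|t_i\| \leq 2$. Put $I=\coprod_\alpha I_\alpha$. The maps $h \mapsto (\Tr(t_ih))_i$ and $(a_i) \mapsto \sum a_is_i$ make $\tV$ a direct summand of $c_0(I,\tO)$, compatibly on all rational subsets of $W$. Hence $W$ is good.

\emph{Step 2. Let $u \in \O(W)$ and let $a<b$ lie in $|\varpi|^{\bQ}$. If $W_1=\{|u| \leq b\}$ and $W_2=\{|u| \geq a\}$ are good, then $W$ is good.}
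After replacing $u$ by some $u^n\varpi^m$, we may assume that $b=1$ and $a=|\theta|$, where $\theta$ is a positive power of $\varpi$. Put $W_{12}=W_1 \cap W_2$. We claim that
\begin{equation}\label{eq.MV}
\tV(W_{12}) = \tV(W_1) + \tV(W_2).
\end{equation}
Put $W_3=\{|u| \geq 1\}$ and $W_0=\{|u|=1\}$, so that $W_2 = W_{12} \cup W_3$ and $W_0 = W_{12} \cap W_3$. By goodness and the open mapping theorem, there is a constant $C \geq 1$ with the following two properties.
\begin{itemize}
\item[(i)] Each $s \in \tV(W_{12})$ is a convergent sum $\sum_{j \geq 0} a_j(\theta/u)^j$ with $a_j \in \tV(W_1)$ and $\|a_j\| \leq C\|s\|$.
\item[(ii)] Each $t \in \tV(W_0)$ is a sum $t'+t''$ with $t' \in \tV(W_{12})$ and $t'' \in \tV(W_3)$, both of norm at most $C\|t\|$.
\end{itemize}
For (ii), apply the goodness of $W_2$ twice to write $t = \sum_{i,j \geq 0} t_{ij}u^{i-j}$ with $t_{ij} \in \tV(W_2)$ tending to $0$, and separate the terms according to the sign of $i-j$.

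Choose $N$ with $C^2|\theta|^N \leq 1/2$. Given $s \in \tV(W_{12})$, expand it as in (i) and write
\[
s = u^{-N}s_1 + r, \qquad s_1 = \sum_{j<N} a_j\theta^ju^{N-j} \in \tV(W_1), \qquad r = \sum_{j \geq N} a_j(\theta/u)^j.
\]
Then $\|r\|_{W_0} \leq C|\theta|^N\|s\|$. Write $r|_{W_0} = t'+t''$ as in (ii). The sections $r-t'$ on $W_{12}$ and $t''$ on $W_3$ glue to some $s_2 \in \tV(W_2)$. We obtain
\[
s = u^{-N}s_1+s_2+t', \qquad \|s_1\|_{W_1},\ \|s_2\|_{W_2} \leq C^2\|s\|, \qquad \|t'\|_{W_{12}} \leq \|s\|/2.
\]
Repeating this with $t'$ in place of $s$ and summing the resulting series, we find that $\tV(W_{12}) = u^{-N}\tV(W_1)+\tV(W_2)$. Multiplication by $u^N$, which is invertible on $W_{12}$, gives \eqref{eq.MV}.

By \eqref{eq.MV} and the sheaf property, the sequence
\[
0 \to \tV(W)\langle T\rangle \to \tV(W_1)\langle T\rangle \oplus \tV(W_2)\langle T\rangle \to \tV(W_{12})\langle T\rangle \to 0
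\]
is exact. For $v \in \O(W)$, apply the snake lemma to multiplication by $T-v$. Since $W_1$, $W_2$ and $W_{12}$ are good, $T-v$ is injective on $\tV(W)\langle T\rangle$, and its cokernel is
\[
\ker\bigl(\tV(W_1^+) \oplus \tV(W_2^+) \to \tV(W_{12}^+)\bigr) = \tV(W^+).
\]
Here the superscript refers to $v$. The case of $1-vT$ is identical. The hypotheses of Step 2 pass to rational subsets of $W$, so $W$ is good.

\emph{Step 3. Every affinoid $W \subseteq L_U$ is good.}
The Berkovich spectrum of $\O(W)$ is compact, and its topology is generated by the functions $|u|$ with $u \in \O(W)$. Hence there are $u_1,\dots,u_r$ and $\delta>0$ with the following property: any set of rank one points on which each $|u_i|$ varies by at most $\delta$ lies in a wide open set over which $\pi$ decomposes.

Consider boxes $\{a_i \leq |u_i| \leq b_i \text{ for all } i\}$ with endpoints in $|\varpi|^{\bQ} \cup \{0\}$. By Step 1, a box is good if $b_i-a_i \leq \delta$ for all $i$. The whole of $W$ is a box. Cut the longest side of a box into two overlapping intervals, each at most two thirds as long. If the box is not good, then by Step 2 one of the two new boxes is not good. Repeating this contradicts Step 1.
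\end{proof}

Taking roots removes the constants from the open mapping theorem.

\begin{corollary}\label{cor.expansion}
Let $W \subseteq L_U$ be an affinoid and let $\lambda>1$. Let $W' \subseteq W$ be defined by inequalities $|t_1|,\dots,|t_r| \leq 1$, where each $t_j$ is a function on $W$ or the reciprocal of one. Then every $s \in \tV(W')$ can be written as
\[
s = \sum_\nu s_\nu t^\nu, \qquad \nu \in \bZ[1/p]_{\geq 0}^r,
\]
with $s_\nu \in \tV(W)$ tending to $0$ and $\|s_\nu\|_W \leq \lambda\|s\|_{W'}$. In particular, if all $t_j$ are functions on $W$, then $\tV(W)$ has dense image in $\tV(W')$.
\end{corollary}
\begin{proof}
By induction we may assume that $r=1$. Proposition \ref{prop.kiehl} gives such an expansion with some constant $C$ in place of $\lambda$. Apply it to $s^q$ and take $q$-th roots. This replaces $C$ by $C^{1/q}$.
\end{proof}

Next we pass from affinoids to all of $L_U$. The two lemmas below adapt the truncation argument behind the perfectoid Riemann extension theorem and the perfectoid Abhyankar lemma \cite{Sch15,And18,Bha18}. The open set $L_c = \{c \neq 0\} \subseteq L_U$ is the increasing union of the affinoids
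\[
X_n = \{\, |x_2|^n,\dots,|x_d|^n \leq |c| \neq 0 \,\},
\]
on which we normalize by $|c|=1/2$.

\begin{lemma}\label{lem.runge}
The bounded sections of $\tV$ over $L_c$ have dense image in $\tV(X_1)$.
\end{lemma}
\begin{proof}
Let $m \leq n \leq n'$, let $\varepsilon>0$, and let $s \in \tV(X_n)$. We claim that there is $s' \in \tV(X_{n'})$ with
\begin{equation}\label{eq.runge}
\|s'\|_{X_{n'}} \leq 4^{\varepsilon}\|s\|_{X_n}, \qquad \|s'-s\|_{X_m} \leq 2^{\varepsilon(2-n/m)}\|s\|_{X_n}.
\end{equation}
Indeed, $X_n \subseteq X_{n'}$ is defined by $|t_j| \leq 1$, where $t_j = x_j^n/c$. Expand $s$ as in Corollary \ref{cor.expansion} with $\lambda=2^\varepsilon$, and let $s'$ be the sum of the terms of total degree at most $\varepsilon$. We have $|t_j| \leq 2$ on $X_{n'}$ and $|t_j| \leq 2^{1-n/m}$ on $X_m$. This gives \eqref{eq.runge}.

Since $\tV(X_3)$ is dense in $\tV(X_1)$, it suffices to approximate a given $s_0 \in \tV(X_3)$ on $X_1$ within a given $\delta>0$. Choose $\varepsilon_0>0$ with $2^{-\varepsilon_0}\|s_0\| \leq \delta$. Put $\varepsilon_i=2^{-i}$ for $i \geq 1$, and put $B=4^{\varepsilon_0+1}\|s_0\|$. Now choose integers $3=n_0<n_1<\cdots$ such that
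\[
2^{\varepsilon_i(2-n_i/i)}B \leq \delta/i \qquad \text{for all } i \geq 1.
\]
Construct $s_{i+1} \in \tV(X_{n_{i+1}})$ from $s_i \in \tV(X_{n_i})$ by \eqref{eq.runge}, with $\varepsilon=\varepsilon_i$ and $m=\max(1,i)$. Then $\|s_i\| \leq B$ for all $i$. Furthermore $\|s_1-s_0\|_{X_1} \leq \delta$, and $\|s_{i+1}-s_i\|_{X_i} \leq \delta/i$ for $i \geq 1$. Hence the $s_i$ converge on every $X_m$. The limit $f \in \tV(L_c)$ satisfies $|f| \leq B$ and $\|f-s_0\|_{X_1} \leq \delta$.
\end{proof}

\begin{lemma}\label{lem.extension}
If $f \in \tV(L_c)$ and $|f| \leq 1$, then $cf$ extends to a section of $\tV$ over $L_U$.
\end{lemma}
\begin{proof}
Let $W \subseteq L_U$ be an affinoid over which $\pi$ decomposes, and put $W_n = \{|\varpi^n| \leq |c|\} \subseteq W$. By Corollary \ref{cor.expansion}, on $W_n$ we have $f = \sum_\nu s_\nu(\varpi^n/c)^\nu$ with $s_\nu \in \tV(W)$ of norm at most $2$. Put
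\[
g_n = \sum_{\nu \leq 1} s_\nu\, \varpi^{n\nu}c^{1-\nu} \in \tV(W).
\]
For $m \leq n$ we have $\|cf-g_n\|_{W_m} \leq 2|\varpi|^{n-m}$. The function $c$ does not vanish at divisorial points, so $\partial W \subseteq W_m$ for large $m$. By \eqref{eq.max}, the restriction $\tV(W) \to \tV(W_m)$ is then isometric. Hence the $g_n$ converge in $\tV(W)$, and the limit is the unique extension of $cf$ to $W$. By uniqueness, these extensions glue.
\end{proof}

\begin{theorem}\label{thm.poincare}
Suppose that $R$ is $F$-split and that $\pi : Y \to L_U$ is a nonempty potentially tame covering.
\begin{enumerate}
\item There is $g \in \V(L_U)$ such that $\Tr(g) \in R$ is nonzero.
\item If $\pi$ is finite, there is $g \in \O(Y)$ whose characteristic polynomial has nonzero discriminant.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h_1,\dots,h_r$ generate a maximal ideal $\mathfrak n$ of $\O(X_1)$. By compactness, $\pi$ decomposes over $W=\{|h_1|,\dots,|h_r| \leq |c|^n\} \subseteq X_1$ for large $n$. If $f \in \tV(L_c)$ is bounded, then $c^Nf$ extends to $L_U$ for large $N$, by Lemma \ref{lem.extension}. So Lemma \ref{lem.runge} and Corollary \ref{cor.expansion} show that $\tV(L_U)[1/c]$ has dense image in $\tV(W)$. Applying the retraction $\Phi$ of Lemma \ref{lem.bounded}, we conclude that
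\[
\V(L_U)[1/c] \text{ has dense image in } \V(W).
\]
The map $\Tr : \V(W) \to \O(W)$ is continuous and nonzero, which proves (1).

If $\pi$ is finite, then $\V(W)/\mathfrak n\V(W)$ is an \'etale algebra over an infinite field, so it is generated by one element. The elements of $\V(W)$ with discriminant outside $\mathfrak n$ therefore form a nonempty open set. This proves (2).
\end{proof}

\section{Finiteness of the fundamental group of the link}

A key point in \cite{CST18} is that the trace of a finite local extension sends the maximal ideal into the maximal ideal. The next lemma plays this role for infinite coverings. Its proof isolates the slope zero part of a Fredholm determinant, in the spirit of \cite{Col97}.

\begin{lemma}\label{lem.traceone}
Let $Y \to L_U$ be a connected covering. If some $g \in \V(L_U)$ has $\Tr(g)=1$, then $Y$ has finite degree.
\end{lemma}
\begin{proof}
Let $a_j \in R$ be the coefficients in \eqref{eq.det}. Fix a rank one point $w \in L_U$. The values $g(y)$ on the geometric fiber over $w$ tend to $0$. If exactly $r \geq 1$ of them had absolute value greater than $1$, then $|a_r(w)|>1$. This is impossible for an element of $R$, so $|g| \leq 1$.

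Let $n$ be the number of $y$ in the fiber with $|g(y)|=1$. Modulo elements of absolute value less than $1$, we have
\[
1+a_1(w)T+a_2(w)T^2+\cdots \equiv \prod_{|g(y)|=1} \bigl(1-Tg(y)\bigr).
\]
Thus $n$ is the largest index with $|a_n(w)|=1$, that is, with $a_n \notin \fram$. In particular $n$ does not depend on $w$, and $n \geq 1$ because $a_1=-1$.

Put $h = g^n+a_1g^{n-1}+\dots+a_n$. The congruence shows that $|h(y)|<1$ if $|g(y)|=1$, and that $|h(y)|=1$ if $|g(y)|<1$. Hence $Y$ is the disjoint union of the open set where $h$ is topologically nilpotent and the open set where $g$ is topologically nilpotent. The first has degree $n \geq 1$ over $L_U$, and by connectedness it is all of $Y$.
\end{proof}

\begin{theorem}\label{thm.main}
Suppose that $R$ is strongly $F$-regular. Then pullback is an equivalence from the category of connected finite \'etale covers of $U$ to the category of connected potentially tame coverings of $L_U$. Consequently $\pi_1(L_U) \cong \fg(U)$ is finite, of order prime to $p$ and at most $1/s(R)$.
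\end{theorem}
\begin{proof}
Let $V \to U$ be finite \'etale, and let $S$ be the normalization of $R$ in $V$. By Lemma \ref{lem.hartogs}, $S$ is the ring of global functions on the pullback of $V$. It follows that pullback preserves connectedness and is fully faithful.

Let $Y$ be a connected potentially tame covering. By Theorem \ref{thm.poincare}(1), there is $g \in \V(L_U)$ with $r=\Tr(g) \neq 0$. Choose $\psi : R^{1/q} \to R$ with $\psi(r^{1/q})=1$. By Lemma \ref{lem.bounded}, $\psi(g^{1/q})$ is a section of $\V$ with trace $1$. So $Y$ is finite, by Lemma \ref{lem.traceone}.

It remains to show that $Y$ is algebraic. Take a function as in Theorem \ref{thm.poincare}(2), with characteristic polynomial $\chi \in R[T]$ and discriminant $D \neq 0$. Let $S$ be the normalization of $R[T]/(\chi)$, which is finite over $R$. Let $W \subseteq L_U$ be an affinoid, with $A=\O(W)$. The ring $\O(\pi^{-1}W)$ is normal. So is $S \otimes_R A$, because $R \to A$ is regular. Both rings are finite over $A$ and have no $D$-torsion, and both become $A[1/D][T]/(\chi)$ after inverting $D$. Hence both equal the integral closure of $A$ in that ring, and these identifications are compatible with restriction.

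In particular $S \otimes_R A$ is \'etale over $A$. The flat maps $\Spec A \to U$ are jointly surjective: for $\mathfrak p \in U$, a Rees valuation of the maximal ideal of $R/\mathfrak p$ is a point of $L_U$ with support $\mathfrak p$. Therefore $S$ is \'etale over $U$, and $Y$ is its pullback. The last assertion now follows from Theorem \ref{thm.CST}.
\end{proof}

Finite coverings are potentially tame, so this proves Theorem A. Recall that a $\bQ_\ell$-local system in the sense of \cite{dJ95} is only required to have $\bZ_\ell$-lattices on the members of a wide open cover. Its monodromy need not be compact a priori.

\begin{corollary}\label{cor.localsystems}
Suppose that $R$ is strongly $F$-regular. Then the tempered fundamental group of $L_U$ is the finite group $\fg(U)$. For $\ell \neq p$, every $\bQ_\ell$-local system on $L_U$ becomes constant on the pullback $L^\star$ of the universal cover of $U$.
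\end{corollary}
\begin{proof}
A tempered covering becomes a topological covering after a finite \'etale base change, so it is potentially tame. Finite \'etale covers are tempered, and the first assertion follows.

The lattices in a $\bQ_\ell$-local system form a covering of $L_U$. It is potentially tame, because a pro-$p$ group has finite image in $\mathrm{GL}_n(\bZ_\ell)$. By Theorem \ref{thm.main}, it has a section over $L^\star$, which is a lattice $\Lambda$. By the same theorem, every $\Lambda/\ell^m\Lambda$ is constant on $L^\star$. Hence $\Lambda$ is constant.
\end{proof}

We turn to Theorem C. The pro-\'etale fundamental group of a connected Noetherian scheme classifies its \emph{geometric coverings}, which are the \'etale maps satisfying the valuative criterion of properness \cite[Section 7]{BS15}. We use the following theorem of Achinger, Lara and Youcis \cite[Theorem 1.2]{ALY22}. Let $\mathfrak W$ be a formal scheme of finite type over $k[[\varpi]]$. If an \'etale map to $\mathfrak W$ is a geometric covering on special fibers, then it is a covering in de Jong's sense on generic fibers.

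\begin{corollary}\label{cor.proetale}
Suppose that $R$ is strongly $F$-regular. Let $f : X' \to \Spec R$ be proper and birational, with $X'$ normal, and let $E$ be the closed fiber. Then $\pi_1^{\textnormal{pro\'et}}(E)$ is finite, of order prime to $p$ and at most $1/s(R)$.
\end{corollary}
\begin{proof}
Let $E^\star \to E$ be a connected geometric covering. The normalized blowup of $\fram\O_{X'}$ has geometrically connected fibers over $X'$, so the pullback of $E^\star$ to it remains connected. We may thus assume that $\fram\O_{X'}$ is invertible. Choose $Z$ so that $f$ is an isomorphism over $U$.

Let $\mathfrak X$ be the formal completion of $X'$ along $E$, and lift $E^\star$ to an \'etale map $\mathfrak X^\star \to \mathfrak X$. Since $f$ is proper, the generic fiber of $\mathfrak X$ maps to $L$, and this map is an isomorphism over $L_U$. Let $Y \to L_U$ be the restriction of the generic fiber of $\mathfrak X^\star$.

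Each point of $L_U$ has a wide neighborhood contained in an affinoid $W \subseteq L_U$, and $W$ has a formal model that maps to $\mathfrak X$. So $Y$ is a covering, by the theorem just quoted. Each divisorial point has a center on $E$, and $\mathfrak X^\star \to \mathfrak X$ is \'etale. Hence the inertia groups at divisorial points act trivially, and $Y$ is potentially tame.

We check that $Y$ is connected. Let $\Spf B \subseteq \mathfrak X^\star$ be a nonempty connected affine open set on which $\fram$ is generated by one element $\varpi$. By excellence, $B$ is a normal domain, so $B[1/\varpi]$ is a normal affinoid domain. Its affinoid space stays nonempty and connected after we remove the preimage of $Z$, by the Riemann extension theorem \cite{Bar76} applied to idempotents. These pieces cover $Y$, and two of them meet whenever the corresponding open subsets of $E^\star$ meet. So $Y$ is connected.

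By Theorem \ref{thm.main}, the degree of $Y$, which equals the degree of $E^\star$, divides the order of $\fg(U)$. Thus every open subgroup of $\pi_1^{\textnormal{pro\'et}}(E)$ has index dividing that order. Since the open subgroups have trivial intersection, the result follows.
\end{proof}

The Henselian case stated in Theorem C follows by base change to $\widehat R$, which preserves $E$ and the normality of $X'$.

For dual complexes we also use a theorem of Baudin \cite[Theorem 5.2.4]{Bau25}: varieties with $F$-rational singularities are $\bQ_p$-rational. In particular, over an algebraically closed field, the closed fibers of a projective resolution of a strongly $F$-regular variety have no \'etale $\bQ_p$-cohomology in positive degrees.

\begin{corollary}\label{cor.dualcomplex}
Let $X$ be a variety over an algebraically closed field of characteristic $p>0$ which is strongly $F$-regular at a closed point $x$. Let $f : X' \to X$ be a projective resolution such that $E=f^{-1}(x)_{\mathrm{red}}$ is a simple normal crossing divisor. Then the dual complex of $E$ is simply connected.
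\end{corollary}
\begin{proof}
We may assume that $\dim X \geq 2$. Glue copies of the components of $E$ according to the universal cover of the dual complex. This gives a connected covering $E^\star \to E$ which is trivial Zariski locally on $E$. By Corollary \ref{cor.proetale}, it has finite degree $n$.

After replacing $X$ by an \'etale neighborhood of $x$, we can extend $E^\star$ to a finite \'etale cover $X'' \to X'$, by proper base change. In the Stein factorization $X'' \to X^\star \to X$, the first map is a projective resolution. The second is \'etale in codimension one, with a single point over $x$. By Theorem \ref{thm.CST}, $X^\star$ is strongly $F$-regular near that point. So Baudin's theorem gives $\chi(E^\star,\bQ_p)=1$. Since $R\Gamma(E^\star,\bZ_p)$ is a perfect complex, we also have $\chi(E^\star,\bF_p)=1$.

On the other hand, $E$ has a finite stratification over whose strata $E^\star$ is trivial. Additivity of compactly supported Euler characteristics gives $\chi(E^\star,\bF_p)=n\,\chi(E,\bF_p)$. Hence $n=1$.
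\end{proof}

\begin{example}
An $F$-splitting suffices for Theorem B, but not for Theorems A and C. The cusp $k[[x,y,z]]/(xyz+x^4+y^4+z^4)$ is normal, and it is $F$-split by Fedder's criterion. Blowing up the closed point resolves it, with a triangle of lines as exceptional fiber. The infinite cyclic cover of the triangle gives a connected potentially tame covering of the link, as in the proof of Corollary \ref{cor.proetale}.
\end{example}

\section{Wild coverings of infinite degree}

The Gross--Hopkins period map is an infinite connected covering of a $p$-adic projective space \cite{dJ95}. We construct a similar covering of the link. The point of view, in which the link of a regular point is a punctured Banach--Colmez space, is taken from Fargues and Scholze \cite[Section II.3]{FS21}.

For a perfectoid space $S$ over $\overline{\bF}_p$, let $X_S$ be the relative Fargues--Fontaine curve for $\bQ_p$. For $r/s$ in lowest terms, let $\O(r/s)$ be its standard bundle of rank $s$ and degree $r$. We need the following facts.
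\begin{enumerate}
\item[(F1)] Over a geometric point, each $\O(r/s)$ is stable and every vector bundle is a direct sum of such bundles \cite[Theorem II.2.14]{FS21}.
\item[(F2)] If $0<r/s \leq 1$, sections of $\O(r/s)$ on $X_S$ correspond functorially to $r$-tuples of topologically nilpotent functions on $S$. The zero section corresponds to the zero tuple \cite[Proposition II.2.5]{FS21}.
\item[(F3)] If a bundle on $X_S$ is semistable of slope $0$ over all geometric points, then its sections form a $\bQ_p$-local system on $S$ \cite[Corollary II.2.20]{FS21}. Such a local system has $\bZ_p$-lattices locally for the Berkovich topology \cite[Corollary 8.4.7]{KL15}.
\end{enumerate}

\begin{theorem}\label{thm.wild}
Suppose that $R$ is strongly $F$-regular. Then $L_U$ has a connected covering of infinite degree.
\end{theorem}
\begin{proof}
Let $L_P$ be the link of $P$, and let $S$ be its perfection. Put $\mathscr E=\O(d/(d+1))$. By (F2), the tuple $(x_1,\dots,x_d)$ defines a map $\O \to \mathscr E$ on $X_S$ which is nonzero over every geometric point of $S$. This map vanishes nowhere. Otherwise, over some geometric point, it would factor through a line subbundle of degree at least $1$, contradicting stability. So we have an exact sequence of vector bundles
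\[
0 \to \O \to \mathscr E \to \mathscr Q \to 0,
\]
where $\mathscr Q$ has rank $d$ and degree $d$.

Over a geometric point, each stable summand of $\mathscr Q$ is a quotient of $\mathscr E$ of rank at most $d$. Its slope exceeds $d/(d+1)$ and has denominator at most $d$, so it is at least $1$. Since $\mathscr Q$ has slope $1$, it is semistable. By (F3), the maps $\mathscr Q \to \O(1)$ form a $\bQ_p$-local system $\mathbb L$ of rank $d$ on $S$.

Let $Y$ be the space of lattices in $\mathbb L$. Where $\mathbb L$ has a lattice, $Y$ is a disjoint union of finite \'etale covers, indexed by the orbits of $\mathrm{GL}_d(\bZ_p)$ on the lattices in $\bQ_p^d$. Since perfection does not change the \'etale site, we may regard $Y$ as a covering of $L_P$.

Put $L'=L_P \setminus V(x_1,x_2)$. We claim that no connected component of $Y|_{L'}$ is finite. By Theorem \ref{thm.main} and the equality $s(P)=1$, all finite \'etale covers of $L'$ are trivial. So a finite component would give a lattice $\Lambda \subseteq \mathbb L|_{L'}$ for which every $\Lambda/p^m\Lambda$ is constant. Then $\mathbb L|_{L'}$ would have a section that is nonzero at every point. Composing it with $\mathscr E \to \mathscr Q$ gives a section of
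\[
\mathscr E^\vee \otimes \O(1) \cong \O(1/(d+1))
\]
that is nonzero over every point. By (F2), this section is a topologically nilpotent unit $z \in \tO(L')$. Now expand $z^{-1}$ in a Laurent series as in Lemma \ref{lem.hartogs}, with exponents in $\bZ[1/p]$ and coefficients in the perfection of $k$. The argument given there shows that all exponents are nonnegative. Hence $|z^{-1}| \leq 1$ on $\{|x_1|=\dots=|x_d|\}$. This contradicts $|z|<1$ and proves the claim.

Finally, pull $Y$ back to $L_U$. The map $L \to L_P$ is finite and flat because $R$ is Cohen--Macaulay, and the preimage of $L'$ lies in $L_U$. If the pullback had a finite component, then the image of that component in $Y|_{L'}$ would be nonempty, open, closed, and of finite degree. This contradicts the claim. Hence every component of the pullback has infinite degree.
\end{proof}

By Theorem A, each of these components has infinite wild inertia at some divisorial point.

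Our method concerns only fundamental groups. In characteristic zero, the minimal model program shows more, namely that dual complexes of isolated KLT singularities are contractible \cite{dFKX17}. This leaves the following question.

\begin{question}
Is the Berkovich quotient of the link of a strongly $F$-regular singularity contractible?
\end{question}

\end{document}
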